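\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\gk}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The element orders for which Deaconescu's\\ solubility conjecture holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deaconescu conjectured that a finite group is soluble whenever at least half of its elements have the same order $k$. McCulloch and Lee showed that the answer depends on $k$, and found it for prime powers and for multiples of $2$ or $3$. We settle all remaining $k$. For $k$ prime to $6$, the conjecture fails if and only if $k$ has a divisor in one of four explicit families, which come from the groups $\PSL_2(q)$, $\Sz(q)$ and ${}^2G_2(q)$. For every such $k$ we also find the largest ratio of solutions of $x^k=1$ in a finite non-soluble group, and show that a simple group attains it.
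\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the following problem from the Kourovka Notebook.

\begin{conj}[Deaconescu {\cite[21.43]{Kou}}]\label{conj}
Let $k$ be a positive integer. A finite group in which the elements of order $k$ make up at least half of the group is soluble.
\end{conj}

Let $\epsilon_k$ be the supremum, over all finite non-soluble groups, of the ratio of elements satisfying $x^k=1$. The conjecture fails for $k$ exactly when $\epsilon_k>1/2$. The case $k=2$ goes back to Wall \cite{Wall} and to Liebeck and MacHale \cite{LM}, and $\epsilon_2=4/15$ by \cite{Potter}. Burness and Scott \cite{BS} proved that a non-soluble group $G$ has at most $7|G|/20-1$ elements of order $3$, so $\epsilon_3=7/20$.

The closest earlier work is that of McCulloch and Lee \cite{ML}. They proved the conjecture for $k\le 4$ and for powers of primes $p\geq5$, found that $\epsilon_4=7/15$, and disproved the conjecture for all $k>4$ divisible by $2$ or $3$. They also gave counterexamples for some $k$ prime to $6$. They asked for which $k$ the conjecture holds, and in particular whether it fails for every $k>1$ that is not a prime power \cite[Questions 2.4(2) and 6.1(3)]{ML}.

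We give a complete answer. Call an integer \emph{critical} if it has one of the following forms, where $\delta=\pm1$ and $\ell$ is a prime:
\begin{enumerate}
\item[(a)] $m\ell$, where $m>1$ is odd, $q=2m+\delta$ is a prime power, and $\ell\mid q(m+\delta)$;
\item[(b)] $(2^a+\delta)\ell$, where $a\ge2$ and $\ell\mid 2^a-\delta$;
\item[(c)] $(2^a-1)\ell$, where $a\ge3$ is odd and $\ell\mid 4^a+1$;
\item[(d)] $(3^a-1)(9^a-3^a+1)/2$, where $a\geq3$ is odd.
\end{enumerate}

\begin{thm}\label{main}
Conjecture \ref{conj} holds for $k$ if and only if either $k\le4$, or $k$ is prime to $6$ and has no critical divisor.
\end{thm}

The part of this theorem with $\gcd(k,6)>1$ is \cite[Theorem 1.2]{ML}, which we quote. Our proof for $\gcd(k,6)=1$ also gives the optimal ratio whenever the conjecture fails. Let $\cL$ be the set of simple groups of the forms
\[
\PSL_2(q),\quad \Sz(q),\quad {}^2G_2(q),\quad \PSL_3(q)\ (q\text{ even}),\quad \PSU_3(q)\ (q\text{ even}).
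\]

\begin{thm}\label{exact}
Let $k$ be prime to $6$.\\
{\upshape(1)} If $k$ has no critical divisor, then $\epsilon_k<1/2$.\\
{\upshape(2)} If $k$ has a critical divisor, then $\epsilon_k>1/2$, and $\epsilon_k$ is the largest ratio of solutions of $x^k=1$ among the groups in $\cL$ with $q\le 2k+1$.
\end{thm}

These ratios are given by closed formulas in Lemma \ref{formulas}, and the first values of $\epsilon_k$ are in Table \ref{values}. The following consequence answers \cite[Question 6.1(2),(3)]{ML}.

\begin{crl}\label{cor}
{\upshape(1)} There is no $k$ with $\epsilon_k=1/2$.\\
{\upshape(2)} For distinct primes $p,\ell\geq5$, the conjecture fails for $k=p\ell$ if and only if $p\ell$ is critical of type {\upshape(a)}, {\upshape(b)} or {\upshape(c)}. For fixed $p$, the primes $\ell$ for which this happens have relative density zero.\\
{\upshape(3)} The smallest $k>1$ which is not a prime power and for which the conjecture holds is $77$.
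\end{crl}

The upper bounds in \cite{ML} for odd $k$ come from Sylow normalisers, and this requires $k$ to be a prime power. We start from the reduction in \cite{ML} to cosets of simple groups, but then proceed differently. Shintani descent \cite{Shintani,Harper} removes the field automorphisms. The number of solutions in a coset is then bounded by an average over the Weyl group, following Lehrer \cite{Lehrer}, Isaacs, Kantor and Spaltenstein \cite{IKS}, and Niemeyer and Praeger \cite{NP}. This method was applied to elements of order prime to a given prime in \cite{BGPW,Guest}, and we use Guest's formulas for the exceptional groups. For most groups the primes $2$ and $3$ alone push the average below $1/2$. In the remaining families, a large average forces enough divisors on $k$ that some member of $\cL$ does at least as well. The proof uses the classification of finite simple groups.

\section{Notation and basic reductions}

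As in \cite{ML}, for a subset $S$ of a finite group, $\rho_k(S)$ denotes the ratio of elements $g\in S$ with $g^k=1$. If $k>1$, a counterexample to Conjecture \ref{conj} has $\rho_k>1/2$, because of the identity element. Conversely, if $G$ is non-soluble and $\rho_k(G)>1/2$, then $G\times C_k^n$ is a counterexample for large $n$ \cite[Proposition 2.3]{ML}. This is the equivalence with $\epsilon_k>1/2$ mentioned above.

\emph{Until Section \ref{final}, $k$ is prime to $6$.} We write $\gk{n}=\gcd(k,n)$, and $n_r$ for the $r$-part of $|n|$. The first lemma is contained in \cite[Lemma 4.3]{ML}.

\begin{lem}\label{coset}
If $G$ is a finite non-soluble group, then $\rho_k(G)\le\rho_k(xT)$ for some nonabelian simple group $T$ and some $x\in\Aut(T)$.
\end{lem}

\begin{proof}
Passing to a quotient does not decrease $\rho_k$. So we may assume that $G$ has a minimal normal subgroup $N=T_1\times\dots\times T_n$ with $T=T_1$ nonabelian simple. Choose $g\in G$ with $\rho_k(gN)\geq\rho_k(G)$, and let $j$ be the length of the orbit of $T_1$ under $g$. For $a\in N$, the element $(ga)^j=g^ja^{g^{j-1}}\cdots a^ga$ normalises $T_1$. Fix all components of $a$ but the first. As the first varies, the induced automorphism of $T_1$ runs once through a coset $xT$, which depends only on $g$. If $(ga)^k=1$, this automorphism has order dividing $k$.
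\end{proof}

For the standard facts on groups of Lie type used below, see \cite{GLS,MT}. Let $X$ be a simple algebraic group of adjoint type in characteristic $p$, and let $Z$ be the kernel of the simply connected cover $\tilde X\to X$, regarded as an abstract group. For a Steinberg endomorphism $F$, put $T(F)=O^{p'}(X^F)$. Writing $\tilde g$ for a lift of $g$, the map
\[
\partial_F:X^F\to Z/(F-1)Z,\qquad g\mapsto \tilde g^{-1}F(\tilde g),
\]
is a surjective homomorphism with kernel $T(F)$. The next lemma is Shintani descent, in a form which keeps track of cosets.

\begin{lem}\label{descent}
Let $T=T(F)$ be simple and let $x\in\Aut(T)$. Then there are a Steinberg endomorphism $\sigma$ of $X$ and an element $y\in X^\sigma$ such that $\rho_k(xT)\le\rho_k(yT(\sigma))$.
\end{lem}

\begin{proof}
We may assume that $x^k=1$. Let $A=X^F$, the group of inner-diagonal automorphisms of $T$, and let $e\mid k$ be the order of $x$ modulo $A$. Since $e$ is prime to $6$, \cite[Theorem 2.5.12]{GLS} shows that $\Aut(T)/A$ has a unique subgroup of order $e$, and that it is generated by the restriction of a Steinberg endomorphism $\sigma$ with $\sigma^e=F$. Explicitly, if $F=\gamma\varphi^a$, with $\varphi$ the standard Frobenius map and $\gamma$ a graph automorphism of order at most $3$, take $\sigma=\gamma^e\varphi^{a/e}$. For the Suzuki and Ree groups, $F=\psi^a$ with $\psi^2=\varphi$, and we take $\sigma=\psi^{a/e}$. Replacing $x$ by $x^j$, with $j$ prime to $|\Aut(T)|$, does not change $\rho_k(xT)$. So we may assume that $x=g_0\sigma$ with $g_0\in A$.

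For $b\in X$ put $g=b\,\sigma(b)^{-1}$ and $h=F(b)^{-1}b$. Then $F(g)=g$ if and only if $\sigma(h)=h$. Let $\Omega$ be the set of $b$ for which this holds. By the Lang--Steinberg theorem, $b\mapsto g$ maps $\Omega$ onto $A$ with fibres $bX^\sigma$, and $b\mapsto h$ maps $\Omega$ onto $X^\sigma$ with fibres $Ab$. Thus if $b$ is uniformly distributed in $\Omega$, then $g$ is uniform in $A$ and $h$ is uniform in $X^\sigma$. In $\Aut(T)$ we have
\[
(g\sigma)^e=g\,\sigma(g)\cdots\sigma^{e-1}(g)=bF(b)^{-1}=bhb^{-1},
\]
so $(g\sigma)^k=1$ if and only if $h^{k/e}=1$.

Now lift $b$ to $\tilde b$, and define $\tilde g,\tilde h$ by the same formulas. Conjugating the central element $\tilde g^{-1}F(\tilde g)$ by $\sigma(\tilde b)$ gives $\tilde h^{-1}\sigma(\tilde h)$. Hence $\partial_\sigma(h)$ is the image of $\partial_F(g)$ in $Z/(\sigma-1)Z$. Let $z$ be the image of $\partial_F(g_0)$, let $A_z$ be the set of $g\in A$ with this image, and let $yT(\sigma)=\partial_\sigma^{-1}(z)$. Then $\rho_k(A_z\sigma)=\rho_{k/e}(yT(\sigma))\leq\rho_k(yT(\sigma))$.

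Finally, conjugation by $c\in A$ sends $g\sigma$ to $cg\sigma(c)^{-1}\sigma$, which changes $\partial_F(g)$ by $(1-\sigma)\partial_F(c)$. So the cosets of $T$ in $A_z\sigma$ are all conjugate to $xT$, and $\rho_k(A_z\sigma)=\rho_k(xT)$.
\end{proof}

Now let $T=T(\sigma)$ and $d=|X^\sigma:T|$, and let $W$ be the Weyl group. For $w\in W$, let $H_w\le X^\sigma$ and $\tilde H_w\le\tilde X^\sigma$ be the corresponding maximal tori. Put $S_w=H_w\cap T\cong \tilde H_w/Z^\sigma$, where $|Z^\sigma|=d$. We call $\rho_k(S_w)$ the \emph{weight} of $w$, and write
\[
\tau=\frac1{|W|}\sum_{w\in W}\rho_k(S_w).
\]
The following is a coset version of \cite[Theorem 1.3]{NP}.

\begin{lem}\label{tori}
For every $y\in X^\sigma$ we have $\rho_k(yT)\le\tau$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of semisimple $s\in yT$ with $s^k=1$. Every solution of $g^k=1$ in $yT$ has its semisimple part in $\Sigma$. By two theorems of Steinberg, the number of unipotent elements of $X^\sigma$ commuting with $s$ equals the number of $\sigma$-stable maximal tori containing $s$; both are $|(C_X(s)^\circ)^\sigma|_p^2$. So the number of elements with semisimple part in $\Sigma$ is the sum of $|H\cap\Sigma|$ over all $\sigma$-stable maximal tori $H$, which is
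\[
\frac{|X^\sigma|}{|W|}\sum_{w\in W}\frac{|H_w\cap\Sigma|}{|H_w|}.
\]
Here $|X^\sigma|=d|T|$ and $|H_w|=d|S_w|$, and $H_w\cap\Sigma$ is either empty or a coset of $\{s\in S_w:s^k=1\}$.
\end{proof}

We record the facts used to estimate weights. For a finite abelian group $S$, the number $\rho_k(S)$ is the reciprocal of the number of $k$th powers in $S$. It is multiplicative over the Sylow subgroups, does not decrease on passing to a section, and is at most $1/|S|_r$ for $r=2,3$. Also $\rho_k(C_n)=\gk n/n$.

Write $\PSL_n^+=\PSL_n$, $\PSL_n^-=\PSU_n$, $E_6^+=E_6$ and $E_6^-={}^2E_6$. Put $Q=q$ for untwisted groups over $\mathbb F_q$, and $Q=-q$ for $\PSL_n^-(q)$ and $E_6^-(q)$. In these cases $\tilde H_w\cong Y/(Qw-1)Y$, where $Y$ is the coroot lattice. Let $\chi_w$ be the characteristic polynomial of $w$, and $\Phi_j$ the $j$th cyclotomic polynomial. Then $|\tilde H_w|=|\chi_w(Q)|$, and
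\begin{equation}\label{section}
\text{if }\Phi_j^m\mid\chi_w,\text{ then }\tilde H_w\text{ has a section }C_{|\Phi_j(Q)|}^{\,m}.
\end{equation}
We need this only for $j\le4$. It holds because $Y$ has a quotient which is free of rank $m$ over $\mathbb Z[t]/(\Phi_j(t))$, with $w$ acting as $t$.

For $\zeta=\pm1$, let $m_\zeta(w)$ be the multiplicity of $\zeta$ as an eigenvalue of $w$. If $d_1,d_2,\dots$ are the degrees of $W$, the formula of Shephard--Todd and Pianzola--Weiss (see \cite{LeM}) states that
\[
f_\zeta(t):=\frac1{|W|}\sum_{w\in W}t^{m_\zeta(w)}=\prod_{i\,:\,\zeta^{d_i}=1}\Bigl(1-\frac{1-t}{d_i}\Bigr).
\]
Similarly, if $c$ is the number of cycles of a permutation, then the mean of $t^c$ over the symmetric group of degree $n$ is
\[
P_n(t)=\prod_{i=1}^n\Bigl(1-\frac{1-t}{i}\Bigr).
\]
For $|t|<1$, the numbers $|P_n(t)|$ decrease with $n$.

Finally, when $q$ is even, let $u$ be the one of $q\pm1$ which is prime to $3$, let $v$ be the other, and put
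\[
\alpha=\gk u/u,\qquad \beta=\gk v/v .
\]
Then $\alpha=1$ or $\alpha\le1/5$, and $\beta=1/3$ or $\beta\le1/9$.

\section{Lower bounds}

In this section we compute $\rho_k$ on $\cL$. For $\PSL_2(q)$ and $\Sz(q)$, many special cases appear in \cite[Section 3]{ML}.

\begin{lem}\label{formulas}
{\upshape(1)} Let $T=\PSL_2(q)$ with $q$ a power of $p$, and let $n_\pm=(q\pm1)/\gcd(2,q-1)$. Put $\theta=1$ if $p\mid k$, and $\theta=0$ otherwise. Then
\[
\rho_k(T)=\frac1{|T|}+\frac{2\theta}q+\sum_\pm\frac{\gk{n_\pm}-1}{2n_\pm}.
\]
{\upshape(2)} For $T=\Sz(q)$ and $h_\pm=q\pm\sqrt{2q}+1$,
\[
\rho_k(T)=\frac1{|T|}+\frac{\gk{q-1}-1}{2(q-1)}+\sum_\pm\frac{\gk{h_\pm}-1}{4h_\pm}.
\]
{\upshape(3)} For $T={}^2G_2(q)$ and $h_\pm=q\pm\sqrt{3q}+1$,
\[
\rho_k(T)=\frac1{|T|}+\frac{\gk{q-1}-1}{2(q-1)}+\frac{\gk{q+1}-1}{6(q+1)}+\sum_\pm\frac{\gk{h_\pm}-1}{6h_\pm}.
\]
{\upshape(4)} Let $T=\PSL_3^\pm(q)$ with $q$ even, so that $d=\gcd(3,Q-1)$. Put $a=\gk{Q-1}$, $b=\gk{Q+1}$ and $c=\gk{\Phi_3(Q)}$. Then
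\[
\rho_k(T)=\frac1{|T|}+d\left(\frac{a-1}{|\GL_2^\pm(q)|}+\frac{(a-1)(a-2)}{6(Q-1)^2}+\frac{a(b-1)}{2(q^2-1)}+\frac{c-1}{3\Phi_3(Q)}\right).
\]
\end{lem}

\begin{proof}
In (1)--(3), a nonidentity semisimple element of odd order lies in a unique maximal torus, and the odd part of each maximal torus is cyclic; see \cite{Suzuki,Ward} for (2) and (3). The denominators are the orders of the normalisers of these tori. Nonidentity unipotent solutions occur only in (1), where there are $q^2-1$ of them if $p\mid k$. In (4) the solutions are semisimple and correspond bijectively to those in $\SL_3^\pm(q)$. The four terms in the bracket count the non-scalar solutions with a repeated eigenvalue, and the regular solutions in the three classes of maximal tori.
\end{proof}

These formulas show that $\rho_k(T)\to0$ as $q\to\infty$. Hence we may define
\[
M_k=\max_{T\in\cL}\rho_k(T).
\]

\begin{prop}\label{criterion}
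If $k$ has a critical divisor then $M_k>1/2$, and otherwise $M_k<1/2$. If $T\in\cL$ and $\rho_k(T)>1/2$, then $q\le2k+1$.
\end{prop}

\begin{proof}
We apply Lemma \ref{formulas} to each family. In the upper bounds, the term $1/|T|$ is absorbed by the negative terms.
\begin{itemize}
\item $\PSL_2(q)$ with $q$ odd. Let $m$ be the odd one of $n_\pm$ and $m'$ the even one, so that $q=2m+\delta$ and $m'=m+\delta$. Note that $1/|T|+2/q=1/(2m)+1/(2m')$. If $m\nmid k$, this gives $\rho_k(T)\le1/6+1/4$. If $m\mid k$ and $\gk{qm'}=1$, then $\rho_k(T)<1/2$. The remaining case is that a number of type (a) with this $q$ divides $k$, and then
\[
\rho_k(T)>\frac12-\frac1{q-1}+\min\Bigl(\frac2q,\frac4{q+1}\Bigr)>\frac12 .
\]

\item $\PSL_2(q)$ with $q$ even. If $u\nmid k$, then $\rho_k(T)<1/10+1/6$. If $u\mid k$ and $\gk v=1$, then $\rho_k(T)<1/2$. The remaining case is that a number of type (b) with $2^a=q$ divides $k$, and then $\rho_k(T)>1/2-1/(2u)+2/v>1/2$.

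\item $\Sz(q)$. If neither $q-1$ nor $h_+h_-=q^2+1$ divides $k$, then $\rho_k(T)<1/10+1/4+1/20$. If one of them divides $k$ and the other is prime to $k$, then $\rho_k(T)<1/2$. If $q^2+1\mid k$ and $\gk{q-1}>1$, then $k$ has a divisor of type (b). If $q-1\mid k$ and $\gk{q^2+1}>1$, which is type (c), then $\rho_k(T)>1/2-1/(2(q-1))+1/h_+>1/2$.

\item ${}^2G_2(q)$. Let $m=(q-1)/2$, which is prime to $6$. If $m\nmid k$, then $\rho_k(T)<1/20+1/24+1/3$. Suppose that $m\mid k$. If $\gk{q+1}>1$, then $k$ has a divisor of type (a). If $\gk{q+1}=1$ and $h_+h_-=q^2-q+1$ does not divide $k$, then $\rho_k(T)<1/4+1/6+1/30$. If $mh_+h_-\mid k$, which is type (d), then $q\geq27$ gives $\rho_k(T)>6/26+6/37+3/19>1/2$.

\item $\PSL_3^\pm(q)$ with $q$ even. Since $|\GL_2^\pm(q)|\geq6(Q-1)^2$ and $dc\le\Phi_3(Q)$, we have
\[
\rho_k(T)<\frac13+\frac{d(a-1)^2}{6(Q-1)^2}+\frac{da(b-1)}{2uv}.
\]
Here $|Q-1|=u$ if $d=1$, and $|Q-1|=v$ if $d=3$. If $u\nmid k$, the bound is at most $1/3+1/18+1/10<1/2$. Suppose that $u\mid k$ and that $k$ has no critical divisor. Then $\gk v=1$, by type (b) if $q\geq4$ and trivially if $q=2$. If $d=1$, then $b=1$ and $\rho_k(T)<1/3+1/6$. If $d=3$, then $a=1$ and $\rho_k(T)<1/3+3/(2v)$, which suffices for $v\geq9$. This leaves $\PSL_3(4)$. There $5\mid k$, and $7\nmid k$ because $35$ is critical, so $\rho_k(T)=2/5+1/20160$.
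\end{itemize}
In every family, $\rho_k(T)>1/2$ requires a divisor of $k$ which is at least $(q-1)/2$.
\end{proof}

The following values will be used for comparison with other groups.

\begin{lem}\label{compare}
{\upshape(1)} If $q\geq16$ is even, $\alpha=1$ and $\beta=1/3$, then $M_k\geq29/48>0.6$. In particular this holds if $85\mid k$.\\
{\upshape(2)} Let $q\geq4$ be even and $Q=\pm q\equiv1\pmod3$. If $\alpha=1$, $\beta=1/3$ and $h=\Phi_3(Q)/3$ divides $k$, then $M_k\geq24/35>0.68$. In particular this holds if $35\mid k$.
\end{lem}

\begin{proof}
In (1), Lemma \ref{formulas} gives $\rho_k(\PSL_2(q))=2/3-1/q$. In (2), it gives
\[
\rho_k(\PSL_3^\pm(q))\geq\frac{u-1}{2u}+\frac{h-1}{3h}\geq\frac25+\frac27 .
\]
The particular cases are $q=16$ and $Q=4$.
\end{proof}

\section{Upper bounds}

Put $\mu=\max(0.496,M_k)$. The aim of this section is the following bound.

\begin{thm}\label{upper}
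If $T$ is a finite nonabelian simple group and $x\in\Aut(T)$, then $\rho_k(xT)\le\mu$.
\end{thm}

We begin with the groups which are not treated by means of tori.

\begin{prop}\label{small}
We have $\rho_k(T)\le\mu$ if $T$ is alternating, sporadic, or one of ${}^2F_4(2)'$, $\PSL_5(2)$, $\PSU_3(3)$, $\PSU_6(2)$, ${}^2E_6(2)$. The same holds if $T=T(\sigma)$ is not simple.
\end{prop}

\begin{proof}
Let $c_n$ be the ratio of permutations of $n$ points whose order is prime to $6$. Considering the cycle through one point, we get $nc_n=\sum c_{n-a}$, summed over the $a\le n$ prime to $6$. Thus $c_0,\dots,c_7$ are
\[
1,\ 1,\ \tfrac12,\ \tfrac16,\ \tfrac1{24},\ \tfrac5{24},\ \tfrac{29}{144},\ \tfrac{35}{144}.
\]
We claim that $c_n\le\kappa:=0.245$ for $n\geq3$. The sum has at most $(n+2)/3$ terms, and it does not contain both $c_0$ and $c_1$. So for $n\geq8$, induction gives
\[
nc_n\le\kappa(n+2)/3+(1-\kappa)+(1/2-\kappa)\le\kappa n .
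\]
Hence $\rho_k(A_n)\le2c_n\le0.49$.

For the other named groups we add up $1/|C_T(g)|$ over the classes of elements of order prime to $6$ in the Atlas \cite{Atlas}. The sum is less than $0.48$ except for $M_{22}$. The largest of the other sums is $1/|M_{23}|+1/15+1/7+2/11+2/23$, for $M_{23}$. For $M_{22}$ the sum is $1/|M_{22}|+1/5+2/7+2/11<0.67$, the last three terms coming from the orders $5$, $7$ and $11$. If $35\mid k$, then Lemma \ref{compare}(2) applies. Otherwise $\rho_k(M_{22})<0.47$.

The non-simple groups $T(\sigma)$ are as follows. The groups $\PSL_2(2)$, $\PSL_2(3)$, $\PSU_3(2)$ and $\Sz(2)$ have $\rho_k\le1/4$. In ${}^2G_2(3)$ all solutions lie in the normal subgroup of index $3$. In $\Sp_4(2)$, $G_2(2)$ and ${}^2F_4(2)$ they lie in the subgroups $A_6$, $\PSU_3(3)$ and ${}^2F_4(2)'$ of index $2$.
\end{proof}

For the exceptional groups, let $r=2$ if $q$ is odd and $r=3$ if $q$ is even. Guest \cite[Theorem 1]{Guest} computed the ratio of elements of order prime to $r$ in $T$, which is the mean of $1/|S_w|_r$ and so is at least $\tau$. His formulas are polynomials with nonnegative coefficients in $1/\phi$, where $\phi=(q\pm1)_r$ is at least $4$ if $r=2$ and at least $3$ if $r=3$. They are stated for the simply connected groups and must be multiplied by $d_r$. Substituting $\phi=4$ and $\phi=3$ gives the bounds in Table \ref{exc}.

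\begin{table}[ht]
\centering
\caption{Upper bounds for the mean of $1/|S_w|_r$}\label{exc}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $G_2$ & ${}^3D_4$ & $F_4$ & $E_6^\pm$ & $E_7$ & $E_8$\\ \hline
$q$ odd & $27/64$ & $27/64$ & $0.26$ & $0.29$ & $0.37$ & $0.28$\\ \hline
$q$ even & $13/27$ & $40/81$ & $0.46$ &
\begin{tabular}{c}$0.46$ if $Q\equiv-1\pmod 3$\\ $0.664$ if $Q\equiv1\pmod 3$\end{tabular} & $0.38$ & $0.44$\\ \hline
\end{tabular}
\end{table}

For the classical groups, let $a_1,\dots,a_c$ be the cycle lengths of the permutation underlying $w$. For $\PSL_n^\pm(q)$ we have $d=\gcd(n,Q-1)$ and
\[
|S_w|=\frac{\prod_i|Q^{a_i}-1|}{d\,|Q-1|}.
\]
In types $B_n$, $C_n$ and $D_n^\eta$, where $\eta=\pm1$, the cycles carry signs $\eta_i$, and $|S_w|=\prod_i(q^{a_i}-\eta_i)/d$. Given the permutation, the signs are uniformly distributed, subject in type $D_n^\eta$ to $\prod_i\eta_i=\eta$. We have $d=\gcd(2,q-1)$ in types $B_n$ and $C_n$, and $d=\gcd(4,q^n-\eta)$ in type $D_n^\eta$.

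Below we often bound all weights crudely, and then improve the bound on some subset of $W$. The resulting decrease in the bound for $\tau$ is called the \emph{saving} from that subset.

\begin{prop}\label{odd}
Let $T=T(\sigma)\notin\cL$ be simple, of odd characteristic. Then $\tau\le\mu$.
\end{prop}

\begin{proof}
By Table \ref{exc} we may assume that $T$ is classical.

Suppose first that $T=\PSL_n^\pm(q)$ with $n\geq3$, and let $s=(Q-1)_2$. Then $d_2\le s$, and $(Q^a-1)_2$ equals $s$ for odd $a$ and is at least $\max(8,2s)$ for even $a$. For $n=3$ we get $\tau\le\frac13+\frac12\cdot\frac18+\frac16\cdot\frac14=\frac7{16}$. For odd $n\geq5$ the weights are at most $2^{1-c}$, so $\tau\le2P_5(1/2)=63/128$.

Let $n$ be even. The $n$-cycles and the permutations with exactly two cycles, both of odd length, together have ratio
\[
p_n=\frac1n\Bigl(1+1+\frac13+\frac15+\dots+\frac1{n-1}\Bigr),
\]
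which decreases with $n$. All other weights are at most $1/4$. If $c=3$, then some cycle has even length, so the weight is at most $1/8$. With $t_n$ the ratio of permutations having three cycles, we get
\[
\tau\le\frac14+\frac34p_n-\frac18t_n .
\]
\begin{itemize}
\item $n\geq8$. We have $p_{10}<0.28$, $p_8<0.335$ and $t_8=13132/8!>0.32$. So $\tau<0.47$.
\item $n=6$. Here $p_6=19/45$, so the bound is at most $17/30$, and $d_2=2$. If $s=2$, the $6$-cycles have weight at most $1/2$. If $s\geq4$, the same holds for the types $(5,1)$ and $(3,3)$, which have ratio $23/90$. Either way we save at least $1/12$, and $\tau\le29/60$.
\item $n=4$. The bound is $21/32$, so a saving of $1/6$ gives $\tau\le47/96<0.49$. The $4$-cycles have ratio $1/4$ and the type $(3,1)$ has ratio $1/3$. If $s=2$, the $4$-cycles have weight at most $1/4$, since $16\mid Q^4-1$. If $s\geq8$, the type $(3,1)$ has weight at most $1/2$. Both give the required saving.

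Let $s=4$. By \eqref{section}, the $4$-cycles have weight at most $1/3$ unless the odd number $|Q+1|/2$ divides $k$. Likewise the type $(3,1)$ has weight at most $1/3$ unless the odd number $|Q-1|/4$ divides $k$. So we may assume that both divide $k$. Then $3\nmid q^2-1$, and $Q\equiv5\pmod 8$ forces $Q=-3^a$ with $a$ odd. If $q\geq27$, then $\rho_k(\PSL_2(q))=3/4-2/q>21/32$. If $q=3$ and $35\mid k$, then $M_k>21/32$ by Lemma \ref{compare}(2). If $q=3$ and $35\nmid k$, then $\Phi_4(Q)=10$ and $\Phi_3(Q)=7$ show that one of the two classes saves at least $1/5$.
\end{itemize}

Now let $T$ be symplectic or orthogonal. Call a signed cycle \emph{small} if $q^{a_i}-\eta_i\equiv2\pmod4$. For each length, exactly one sign gives a small cycle. We bound the weight by $d$ times a factor $1/2$ for each small cycle and a factor $1/4$ for each other cycle. In types $B_n$ and $C_n$ with $n\geq3$, this gives $\tau\le2P_3(3/8)<0.41$. For $n=2$ we also use $8\mid q^2-1$, and get $\tau\le(3/8)^2+5/16=29/64$.

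In type $D_n^\eta$, with $n\geq4$, the number of small cycles is even if $d=4$ and odd if $d=2$. Averaging over the signs gives
\[
\tau\le4\bigl(P_n(3/8)+P_n(-1/8)\bigr)\quad\text{and}\quad \tau\le2\bigl(P_n(3/8)-P_n(-1/8)\bigr),
\]
respectively. The second bound is less than $0.4$. The first is less than $0.591$, $0.527$ and $0.479$ for $n=4,5,6$. For $n\geq7$ it is at most $4P_7(3/8)<0.492$, since $P_n(-1/8)<0$. So let $d=4$ and $n\le 5$. If $n=4$, the $4$-cycles have positive sign and weight at most $1/4$, which saves $3/16$. If $n=5$, consider the types $(4,1)$ and $(3,2)$ with no small cycle. They have ratios $1/8$ and $1/12$, and weights at most $1/16$ and $1/8$ instead of $1/4$. This saves $3/128+1/96>0.033$, so $\tau<0.494$.
\end{proof}

\begin{prop}\label{even}
Let $T=T(\sigma)\notin\cL$ be simple, of characteristic $2$, and not one of the groups in Proposition \ref{small}. Then $\tau\le\mu$.
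\end{prop}

\begin{proof}
We first use only the $3$-parts of the tori. Exactly one of $q^a\pm1$ is divisible by $3$. So for $\Sp_{2n}(q)$ with $n\geq3$ we get $\tau\le P_3(2/3)=40/81<0.494$. In type $D_n^\eta$ with $n\geq4$, the number of cycles with $3\nmid q^{a_i}-\eta_i$ has fixed parity, and so
\[
\tau\le P_n(2/3)+|P_n(-1/3)|=P_{n-1}(2/3)\le40/81 .
\]

Let $T=\PSL_n^\pm(q)$ with $n\geq4$. If $Q\equiv-1\pmod3$ and $n\geq6$, then $3\nmid d$ and \eqref{section} gives $\tau\le f_{-1}(1/3)\le40/81$. If $Q\equiv1\pmod3$, put $s=(Q-1)_3\geq d_3$. Then
\[
|S_w|_3=s^{c-1}\prod_i(a_i)_3\big/d_3 .
\]
If $3\nmid n$, this gives $\tau\le3P_4(1/3)=35/81$. If $3\mid n$, the weights are at most $\min(1,3^{2-c})$, so
\begin{equation}\label{three}
\tau\le9P_n(1/3)-2/n .
\end{equation}
For $n\geq18$ this is at most $9P_{18}(1/3)<0.487$. For $n=15,12,9,6$ it is less than $0.415$, $0.469$, $0.5447$ and $0.6654$. For $n=9$, the type $(6,3)$ has ratio $1/18$ and weight at most $1/9$. It saves $4/81$, so $\tau<0.4954$.

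In view of Table \ref{exc}, the following groups remain.
\begin{enumerate}
\item[I.] $\Sp_4(q)$, and $\PSL_4^\pm(q)$, $\PSL_5^\pm(q)$ with $Q\equiv-1\pmod3$.
\item[II.] $\PSL_6^\pm(q)$ and $E_6^\pm(q)$ with $Q\equiv1\pmod3$.
\item[III.] ${}^2F_4(q)$ with $q\geq8$.
\end{enumerate}
In I and II we have $q\geq4$, since the groups with $q=2$, including $\PSL_4(2)\cong A_8$, appear in Proposition \ref{small}. Choose $\zeta=\pm1$ with $Q\equiv\zeta\pmod3$, so that $v=|Q-\zeta|$ and $u=|Q+\zeta|$. The degrees of $W$ are $2,4$ for $\Sp_4$, are $2,\dots,n$ for $\PSL_n^\pm$, and are $2,5,6,8,9,12$ for $E_6^\pm$. We treat I and II together, in three cases.

\medskip\noindent\emph{Case 1: $\alpha\le1/5$.} Unless $T=\PSL_5^\pm(q)$, the number $d$ is prime to $u$, so \eqref{section} gives $\tau\le f_{-\zeta}(1/5)$. This is at most $12/25$ in each case. Let $T=\PSL_5^\pm(q)$, and let $w$ not be a $5$-cycle. If $w$ has a cycle of even length, then $3$ divides $|S_w|$. Otherwise $c\geq3$, so $\tilde H_w$ has a section $C_u^2$; as $Z^\sigma$ is cyclic, $S_w$ has a section $C_u$. Either way the weight is at most $1/3$, and $\tau\le1/5+4/15=7/15$.

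\medskip\noindent\emph{Case 2: $\beta\le1/9$.} In I, the number $d$ is prime to $v$, so
\begin{equation}\label{beta}
\tau\le f_\zeta(\beta)=(1+\beta)(3+\beta)/8 ,
\end{equation}
which is at most $35/81$. In II we have $d=3$, so every $w$ with eigenvalue $1$ has weight at most $3\beta\le1/3$. The other elements have ratio $f_1(0)\le77/324$. Hence $\tau\le\frac13+\frac23\cdot\frac{77}{324}<0.492$.

\medskip\noindent\emph{Case 3: $\alpha=1$ and $\beta=1/3$.} Then $v_3=3$, so $q=4$ or $q\geq16$. We first reduce to $\tau<0.58$.
\begin{itemize}
\item In I, the bound \eqref{beta} is still valid and gives $\tau\le5/9$.
\item For $\PSL_6^\pm(q)$, the types $(3,3)$ and $(3,2,1)$ have ratios $1/18$ and $1/6$, and weights at most $1/9$. They save $4/81+1/27$ on \eqref{three}, so $\tau<0.58$.
\item For $E_6^\pm(q)$, Table \ref{exc} gives $\tau\le0.664$. By Lemma \ref{compare}(2) we may assume that $h=\Phi_3(Q)/3$, which is prime to $6$, does not divide $k$. The Weyl group has classes with characteristic polynomials $\Phi_3\Phi_{12}$, $\Phi_3\Phi_6^2$ and $\Phi_2^2\Phi_3\Phi_6$, of ratios $1/12$, $1/72$ and $1/36$ \cite{Carter}. On them $|S_w|_3=1$, while the weight is at most $1/5$ by \eqref{section}. This saves $1/10$, so $\tau\le0.564$.
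\end{itemize}
If $q\geq16$, or if $q=4$ and $17\mid k$, then Lemma \ref{compare}(1) gives $M_k>0.6>\tau$; note that $u=5$ divides $k$ when $q=4$.

So let $q=4$ and $17\nmid k$. Since $\Phi_4(Q)=17$, we may divide the bound for the weight by $17$ whenever $\Phi_4\mid\chi_w$.
\begin{itemize}
\item In I, these $w$ have ratio $1/4$, and the bound used for them was at least $1/3$. So $\tau\le5/9-4/51<0.48$.
\item For $\PSL_6^\pm(4)$, the type $(4,2)$ has ratio $1/8$, and the bound used was $1$. So $\tau<0.58-2/17<0.47$.
\item For $E_6^\pm(4)$, the class with polynomial $\Phi_1\Phi_2\Phi_4\Phi_6$ has ratio $1/12$ \cite{Carter}, and the bound used was $1$. So $\tau\le0.564-4/51<0.49$.
\end{itemize}

\medskip\noindent\emph{The groups in III.} Here $u=q-1$. Put $h_\pm=q\pm\sqrt{2q}+1$, $\gamma_\pm=\gk{h_\pm}/h_\pm$ and $\gamma=\gamma_++\gamma_-$. By \cite{Shinoda}, the maximal tori and the ratios of the corresponding elements of $W$ are
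\[
\begin{array}{c|ccccccc}
\text{torus}&C_{q-1}^2&C_{q^2-1}&C_{q-1}\times C_{h_\pm}&C_{q^2+1}&C_{h_\pm}^2&C_{q+1}^2&C_{q^2-q+1}\\ \hline
\text{ratio}&1/16&1/4&1/8\text{ each}&1/16&1/96\text{ each}&1/48&1/6
\end{array}
\]
together with two more tori of ratio $1/12$ each. Since $3$ divides $q+1$ and $q^2-q+1$, we get
\[
\tau\le\frac{\alpha^2}{16}+\frac\alpha{12}+\frac{\alpha\gamma}8+\frac{\gamma_+\gamma_-}{16}+\frac{\gamma_+^2+\gamma_-^2}{96}+\frac1{432}+\frac1{18}+\frac16 .
\]
If $\alpha\le1/5$, this is less than $0.38$. If $\alpha=1$, it is at most $10/27+\gamma/6$, because $\gamma_+\gamma_-\le\gamma/2$ and $\gamma_+^2+\gamma_-^2\le\gamma$. For $\gamma\le1/2$ this is less than $0.46$. For $\gamma>1/2$, Lemma \ref{formulas}(2) gives
\[
\rho_k(\Sz(q))>\frac12+\frac\gamma4-\Bigl(\frac1{14}+\frac1{52}+\frac1{20}\Bigr)>\frac5{14}+\frac\gamma4>\frac{10}{27}+\frac\gamma6\geq\tau .\qedhere
\]
\end{proof}

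\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $x^k=1$. If $T$ is alternating, sporadic or the Tits group, then its outer automorphism group is a $2$-group. So $x\in T$ and Proposition \ref{small} applies.

Otherwise, by Lemma \ref{descent}, it suffices to bound $\rho_k(yT_0)$, where $T_0=T(\sigma)$ and $y\in X^\sigma$. If $T_0$ lies in $\cL$ or is one of the groups in Proposition \ref{small}, then $d\le4$. In this case $yT_0$ contains no solution unless $y\in T_0$, and $\rho_k(T_0)\le\mu$. For every other $T_0$, Lemma \ref{tori} and Propositions \ref{odd} and \ref{even} give $\rho_k(yT_0)\le\tau\le\mu$.
\end{proof}

\section{The exact value of $\epsilon_k$}\label{final}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exact}]
Let $k$ be prime to $6$. By Lemma \ref{coset} and Theorem \ref{upper},
\begin{equation}\label{sandwich}
M_k\le\epsilon_k\le\max(0.496,\,M_k).
\end{equation}
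Together with Proposition \ref{criterion}, this proves Theorem \ref{exact}, and hence Theorem \ref{main} for these $k$. If $\gcd(k,6)>1$, then the conjecture holds for $k\le4$ and fails for $k>4$, by \cite[Theorem 1.2]{ML}.
\end{proof}

Note that \eqref{sandwich} gives $\epsilon_k=M_k$ whenever $M_k\geq0.496$. This also covers some $k$ for which the conjecture holds, such as all primes $k\geq127$ for which one of $2k\pm1$ is a prime power.

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If the conjecture fails for $k$, then $\epsilon_k>1/2$. If it holds, then either Theorem \ref{exact}(1) applies, or $k\in\{2,3,4\}$ and $\epsilon_k\in\{4/15,7/20,7/15\}$.

(2) A number of type (a), (b) or (c) is a product of two coprime factors greater than $1$, and a number of type (d) is a product of three pairwise coprime such factors. This gives the first statement. If $p\ell$ is critical and $\ell>(p+1)^2+1$, then $\ell$ must be the first factor in (a), (b) or (c). So one of $2\ell\pm1$, $\ell\pm1$ is a prime power. By Brun's sieve \cite{HR}, there are $O(x/\log^2x)$ such primes $\ell\le x$.

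(3) The integers $1<k<77$ which are prime to $6$ and are not prime powers are $35$, $55$ and $65$. The first is of type (c), and the others are of type (a), with $q=11$ and $q=25$. A critical number with first factor $7$ has second factor dividing $13\cdot6$, $9$ or $65$. One with first factor $11$ has second factor dividing $23\cdot12$. So $77$ is not critical.
\end{proof}

Table \ref{values} lists all $k\le160$ prime to $6$ for which the conjecture fails, with the values given by Theorem \ref{exact} and Lemma \ref{formulas}. For $k=35$ the lower bound of \cite{ML} turns out to be exact, while for $k=91$ and $155$ the true values are larger than the bounds given there.

\begin{table}[ht]
\centering
\caption{Exact values of $\epsilon_k$}\label{values}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Type & $\epsilon_k$ & Attained by\\ \hline
$35$ & (c) & $395/576$ & $\PSL_3(4)$\\
$55$ & (a) & $7/12$ & $\PSL_2(11)$\\
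$65$ & (a) & $13/24$ & $\PSL_2(25)$\\
$85$ & (b) & $29/48$ & $\PSL_2(16)$\\
$91$ & (a), (c) & $73/108$ & $\PSL_2(27)$\\
$145$ & (a) & $389/708$ & $\PSL_2(59)$\\
$155$ & (a), (c) & $403/732$ & $\PSL_2(61)$\\ \hline
\end{tabular}
\end{table}

\section{Open questions}

Conjecture \ref{conj} is now decided for every $k$. Our results do not give the value of $\epsilon_k$ when $\gcd(k,6)>1$ or when $M_k<0.496$.

\begin{qst}
(1) Let $k$ be prime to $6$. Is $\epsilon_k$ always attained by an almost simple group?\\
(2) What is $\epsilon_k$ for the multiples $k>4$ of $2$ or $3$?\\
(3) Is there a number of type (d) which has no divisor of type (a), (b) or (c)?
\end{qst}

\end{document}
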